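# ON THE LEVI PROBLEM IN NUCLEAR FRÉCHET SPACES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $\mathcal O(\Delta)$ be the Fréchet space of holomorphic functions on the unit disc. We construct a closed linear subspace $E\subset\mathcal O(\Delta)$ and a pseudoconvex domain $\Omega\subsetneq E$ such that every holomorphic function on $\Omega$ extends holomorphically to all of $E$. Thus the Levi problem has a negative answer in nuclear Fréchet spaces, and so in separable Fréchet spaces with the approximation property. The domain $\Omega$ is locally a domain of holomorphy. It is also polynomially convex, so the Cartan–Thullen theorem fails in $E$ as well.

## 1. INTRODUCTION.

The *Levi problem* for a complex locally convex space asks whether each of its pseudoconvex domains is a domain of holomorphy or, better, the domain of existence of a holomorphic function. In $\mathbb C^n$ this is so by the theorem of Oka, Bremermann, and Norguet. In infinite dimensions the results closest to our subject are the following; see [D] for the general theory.

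**Theorem 1.1.** (a) (Gruman–Kiselman, [GK]) *In a Banach space with a Schauder basis every pseudoconvex domain is a domain of existence.*

(b) (Schottenloher, [S]; see also [DNS], [M]) *The same holds in a separable Fréchet space with the bounded approximation property.*

(c) (Colombeau–Mujica, [CM]) *The same holds in the strong dual of any nuclear Fréchet space.*

(d) (Josefson, [J]) *If $\Gamma$ is uncountable, then $c_0(\Gamma)$ contains a pseudoconvex domain that is not a domain of holomorphy.*

To our knowledge the case of the nuclear Fréchet spaces themselves has remained open. These spaces are separable, their topology is given by Hilbert seminorms, and they have the approximation property. Part (b) does not cover them, since they may fail the bounded approximation property, as Dubinsky [Du] showed; see also [V]. We prove that the answer is negative for them, in contrast with (c). In our example the envelope of holomorphy is the whole space.

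**Theorem 1.2.** *There are a Fréchet space $F$ and a continuous plurisubharmonic function $u\colon F\to\mathbb R$ with the following properties.*

(a) *The space $E=F\times\mathbb C$ is isomorphic to a closed linear subspace of $\mathcal O(\Delta)$. In particular, it is nuclear.*

(b) *Every holomorphic map from the pseudoconvex domain*
$$\Omega=\{(x,\lambda)\in E:\ |\lambda|<e^{-u(x)}\}$$
*to a Banach space extends holomorphically to $E$. In particular, $\Omega$ is not a domain of holomorphy.*

The domain also has two further properties, each of which characterizes domains of holomorphy or implies that a domain is one in $\mathbb C^n$.

**Theorem 1.3.** (a) *The polynomial hull in $E$ of any compact subset of $\Omega$ is a compact subset of $\Omega$. In particular, $\Omega$ is holomorphically convex.*

(b) *Every point of $E$ has a convex open neighborhood $N$ such that $\Omega\cap N$ is a domain of holomorphy.*

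Theorem 1.2 also shows that holomorphic domination, in the sense of Lempert [L], can fail even for a plurisubharmonic function.

**Theorem 1.4.** *There is a continuous plurisubharmonic $\psi\colon\Omega\to\mathbb R$ such that no holomorphic map $f$ from $\Omega$ to a Banach space satisfies $\psi\le\|f\|$.*

Here is the plan. Let $t$ be a linear coordinate. The function $-\log|1-t|$ is pluriharmonic except for its pole along the hyperplane $t=1$. We impose a linear relation $t=\sum(y_k+z_k)$ that forces a certain plurisubharmonic function $w$ to be large near this hyperplane. A multiple of $w$ then dominates the truncated pole, and we obtain a plurisubharmonic function $v$ equal to $-\log|1-t|$ where $w$ is small.

The relation is lost when the space is completed in a weak norm. In the completion there is an analytic disc that crosses $t=1$, although $w$ is small on its boundary. Along this disc $-\log|1-t|$ violates the sub-mean value inequality by $\log 2$. On the other hand, the Taylor polynomials of a holomorphic function at a point are all continuous for one norm, so they obey the maximum principle on such a disc. This doubles the radius of convergence in $\lambda$.

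The norms involved depend on the holomorphic function. We therefore use infinitely many blocks of coordinates whose weights jump at prescribed indices, a familiar device in the theory of Fréchet spaces (cf. [Du], [V]).

## 2. BACKGROUND.

This section fixes terminology and lists the standard facts that we use.

We write $\mathbb N=\{1,2,\dots\}$, $\Delta$ for the open unit disc, and $\mathbb T$ for its boundary. A map from an open subset of a Fréchet space to a Banach space is *holomorphic* if it is continuous and holomorphic along complex lines. An open set is *pseudoconvex* if its intersections with all finite dimensional subspaces are.

A domain $D$ is a *domain of holomorphy* if there are no domain $V\not\subset D$ and nonempty open $V'\subset V\cap D$ such that each $f\in\mathcal O(D)$ agrees on $V'$ with a member of $\mathcal O(V)$. By the identity theorem, it suffices that on each sequence in $D$ converging to a boundary point some $f\in\mathcal O(D)$ be unbounded.

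Let $h$ be an entire function on a Fréchet space, with Taylor series $h(x+\xi)=\sum_{l\ge0}P_l(\xi)$ at $x$. The Cauchy estimates and the polarization formula give the following.

**(T1)** If $U$ is balanced and $h$ is bounded on $x+2U$, then $|P_l|\le2^{-l}\sup_{x+2U}|h|$ on $U$. So the series converges uniformly on $U$. In particular, it converges uniformly on compact sets.

**(T2)** If such a $U$ is a ball about $0$ for a continuous norm $p$, then each $P_l$ is Lipschitz with respect to $p$ on $p$-bounded sets.

Subspaces of nuclear spaces are nuclear, $\mathcal O(\Delta)$ is nuclear, and nuclear spaces have the approximation property [Sch, Chapter III]. In $\mathbb C^n$, pseudoconvex domains are domains of holomorphy [H, Theorem 4.2.8]. A plurisubharmonic function on $\mathbb C^n$ has the same supremum on a compact set as on its polynomial hull [H, Theorem 4.3.4].

The next statement is a standard combination of Hartogs' lemma [H, Theorem 1.6.13] with Baire's theorem.

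**Proposition 2.1.** *Let $\psi_d$, $d\ge1$, be continuous plurisubharmonic functions on a Fréchet space $F$, locally uniformly bounded above. Suppose that $\limsup_d\psi_d\le\psi$ pointwise, where $\psi\colon F\to\mathbb R$ is continuous. Then for $x\in F$ and $\delta>0$ there are $n$ and a neighborhood of $x$ on which $\psi_d\le\psi(x)+\delta$ for all $d\ge n$.*

*Proof.* Take a balanced open neighborhood $V$ of $0$ with $\psi\le\psi(x)+\delta/2$ on $x+2V$. The sets
$$V_n=\{\xi\in V:\ \psi_d(x+s\xi)\le\psi(x)+\delta\ \text{ for all } d\ge n,\ s\in\mathbb T\}$$
are closed in $V$. They cover $V$ by Hartogs' lemma on the disc $|s|<2$. Hence some $V_n$ contains a set $\xi_0+U$, with $U$ a balanced neighborhood of $0$.

For $\xi\in U$ and $s\in\mathbb T$ we have $x+\xi+s\xi_0=x+s(\xi_0+\xi/s)$. The maximum principle in $s$ gives $\psi_d(x+\xi)\le\psi(x)+\delta$ for $d\ge n$. ∎

## 3. FUNCTIONS OF ONE VARIABLE.

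Here we prepare the components of our analytic discs. From now on $b$ denotes an odd positive integer, and
$$\Lambda_b=\{b,2b,4b,8b,\dots\},\qquad Q=2^{10},\qquad \gamma_b=\frac1{2Qb^2}.$$
The sets $\Lambda_b$ partition $\mathbb N$.

**Proposition 3.1.** *For each $b$ there are closed sets $I_1,I_2,I_3$ with union $\mathbb T$, a polynomial $g$ with $g(0)=0$, and entire functions $\sigma_k$, $k\in\Lambda_b$, with $\sigma_k(0)=0$, such that, on putting*
$$\theta(\zeta)=1-(1-2\zeta)e^{g(\zeta)},\qquad \kappa(\zeta)=(1-2\zeta)e^{-g(\zeta)}\theta(\zeta),$$
*we have*

(i) *$|1-\zeta|\le1/b$ on $I_1\cup I_3$;*

(ii) *$|\theta|,|\kappa|\le8^{-b}$ on $I_1\cup I_2$;*

(iii) *$|\sigma_k|\le128^k$ on $\mathbb T$;*

(iv) *$|\sigma_k|\le\gamma_b^k$ on $I_2$;*

(v) *$|\sigma_k|\le C_b\gamma_b^k$ on $I_3$, with $C_b$ independent of $k$, and $\sum_{k\in\Lambda_b}\sigma_k=\theta$ on $I_3$.*

*Proof.* Let $I_2=\{\zeta\in\mathbb T:|1-\zeta|\ge1/b\}$. Choose a power $\chi$ of $(1+\zeta)/2$ so high that $8|\chi|\le\gamma_b$ on $I_2$. Note that $|\chi|\le1$ on $\mathbb T$ and $\chi(1)=1$. Choose $0<\delta<1/b$ so that $8|1-\chi|\le\gamma_b$ on $I_3=\{\zeta\in\mathbb T:|1-\zeta|\le\delta\}$. Let $I_1=\{\zeta\in\mathbb T:\delta\le|1-\zeta|\le1/b\}$. Then (i) holds.

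The principal branch of $-\log(1-2\zeta)$ vanishes at $0$ and is holomorphic on the simply connected domain $\mathbb C\setminus[\frac12,\infty)$, which contains $I_1\cup I_2$. By Runge's theorem it is a uniform limit on $I_1\cup I_2$ of polynomials vanishing at $0$. A good enough approximant $g$ gives (ii).

Put
$$G_k(s)=\sum_{l=k}^{2k}\binom{2k}{l}s^l(1-s)^{2k-l}.$$
Then $1-G_k$ is the corresponding sum over $0\le l<k$. The binomial coefficients add up to $4^k$, so for $|s|\le1$ we have
$$|G_k(s)|\le(8|s|)^k,\qquad |1-G_k(s)|\le(8|1-s|)^k. \tag{3.1}$$

Choose $n\in\Lambda_b$ with $2^n\ge2\max_{\mathbb T}|\theta|$. For $k\in\Lambda_b$ define
$$\sigma_k=\begin{cases}0,&k<n,\\ \theta\,G_{2n}(\chi),&k=n,\\ \theta\,\bigl(G_{2k}(\chi)-G_k(\chi)\bigr),&k>n.\end{cases}$$
These functions vanish at $0$ because $\theta$ does.

For $k\ge n$ the first inequality in (3.1) gives $|\sigma_k|\le2|\theta|64^k\le128^k$ on $\mathbb T$, and $|\sigma_k|\le2\cdot8^{-b}\gamma_b^k$ on $I_2$. This proves (iii) and (iv). On $I_3$ the second inequality gives $|\sigma_k|\le2|\theta|\gamma_b^k$ for $k>n$. It also shows that the partial sums $\theta G_{2k}(\chi)$ tend to $\theta$ there. This proves (v). ∎

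We fix these objects for every $b$, usually omitting $b$ from their notation. Observe that
$$(1-\theta)\kappa=(1-2\zeta)^2\theta\ \text{ on }\mathbb C,\qquad |1-\theta|=|(2-\zeta)e^{g}|\ \text{ on }\mathbb T. \tag{3.2}$$
Set
$$T_b=\max_{\mathbb T}\max\Bigl\{1,\ |\theta|,\ |\kappa|,\ \frac1{|1-\theta|}\Bigr\},\qquad \varepsilon_b=\frac{8^{-b}}{T_b}. \tag{3.3}$$

## 4. THE SPACE.

We now define $F$ and place $F\times\mathbb C$ inside $\mathcal O(\Delta)$.

Fix a map $\iota\colon\mathbb N\to\mathbb N$ that takes every value infinitely often. Fix also a map $b\mapsto(r_b,j_b)$ from the odd positive integers to $\mathbb N^2$ that takes every value infinitely often. Put $i_b=\iota(r_b)$.

We consider families $x$ of complex numbers with coordinates
$$\omega_r\ \ (r\in\mathbb N),\qquad t_b,\ \eta_b\ \ (b\text{ odd}),\qquad y_k,\ z_k\ \ (k\in\mathbb N).$$
The coordinates $t_b,\eta_b$ and $y_k,z_k$ with $k\in\Lambda_b$ form the *block* $b$. To each coordinate $\nu$ and each $m\in\mathbb N$ assign numbers $c(\nu)$ and $\beta_m(\nu)$ as follows.

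| $\nu$ | $c(\nu)$ | $\beta_m(\nu)$ |
|---|---|---|
| $\omega_r$ | $1$ | $2^r$ |
| $t_b,\ \eta_b$ | $1$ | $2^b$ if $m\le j_b$, and $1/\varepsilon_b$ if $m>j_b$ |
| $y_k,\ k\in\Lambda_b$ | $Q^{-k}$ | $2^k$ if $m\le j_b$, and $(Q/\varepsilon_b)^k$ if $m>j_b$ |
| $z_k,\ k\in\Lambda_b$ | $Q^{-k}$ | $2^k$ if $m\le i_b$, and $(Qb)^k$ if $m>i_b$ |

Define
$$a_m(\nu)=c(\nu)\,\beta_m(\nu)^{2-1/m},\qquad p_m(x)=\sum_\nu a_m(\nu)|\nu(x)|\in[0,\infty].$$
Then $p_1\le p_2\le\cdots$, and the $x$ with all $p_m(x)$ finite form a Fréchet space $X$.

Since $c\beta_m\le a_m\le c\beta_m^2$, we have the following for $k\in\Lambda_b$:
$$\begin{aligned}
&a_m(t_b)=a_m(\eta_b)\le4^b,\quad a_m(y_k)\le256^{-k}&&(m\le j_b),\\
&a_m(t_b)=a_m(\eta_b)\ge1/\varepsilon_b,\quad a_m(y_k)\ge\varepsilon_b^{-k}&&(m>j_b),\\
&a_m(z_k)\le256^{-k}&&(m\le i_b),\\
&a_m(z_k)\ge b^k&&(m>i_b),\\
&a_m(z_k)\le(2\gamma_b)^{-k},\quad 2^r\le a_m(\omega_r)\le4^r&&(\text{all }m).
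\end{aligned}\tag{4.1}$$

Let
$$F=\Bigl\{x\in X:\ t_b=\sum_{k\in\Lambda_b}(y_k+z_k)\ \text{ for every }b\Bigr\}. \tag{4.2}$$
By (4.1) each series here converges absolutely and defines a continuous linear functional on $X$. So $F$ is a closed subspace of $X$.

**Proposition 4.1.** *The space $X\times\mathbb C$ is isomorphic to a closed linear subspace of $\mathcal O(\Delta)$.*

*Proof.* List the coordinates as $\nu_1,\nu_2,\dots$ so that their subscripts $r$, $b$, or $k$ do not decrease. At most five coordinates share a subscript. Hence
$$L_{m,l}:=\log\beta_m(\nu_l)\ge\frac{l\log2}5\ge\frac l8 .$$
A closed interval of length $2l$ contains at least $l$ odd integers. So for each fixed $m$ we can choose, by induction on $l$, distinct odd integers
$$o_{m,l}\in[L_{m,l},L_{m,l}+2l]\subset[L_{m,l},17L_{m,l}].$$
The positive integers $n_{m,l}=2^mo_{m,l}$ are then all distinct. For $x\in X$ define the power series
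$$Jx=\sum_{m,l}a_m(\nu_l)\,\nu_l(x)\,\zeta^{n_{m,l}}.$$
The topology of $\mathcal O(\Delta)$ is given by the norms $\|\sum f_n\zeta^n\|_s=\sum|f_n|e^{-sn}$, $s>0$.

Given $s$, choose $m_0\ge1$ so that $2^ms\ge m+2$ for $m>m_0$. For such $m$,
$$a_m(\nu_l)e^{-sn_{m,l}}\le c(\nu_l)\beta_m(\nu_l)^{-m}\le2^{-m}a_1(\nu_l).$$
Thus $\|Jx\|_s\le m_0p_{m_0}(x)+p_1(x)$.

Conversely, given $m$, define $s$ by $17\cdot2^{m+1}s=\frac1m-\frac1{m+1}$. Then
$$a_{m+1}(\nu_l)e^{-sn_{m+1,l}}\ge c(\nu_l)\beta_{m+1}(\nu_l)^{2-1/m}\ge a_m(\nu_l),$$
so $\|Jx\|_s\ge p_m(x)$.

As $Jx$ has no constant term, $(x,\lambda)\mapsto\lambda+Jx$ is an isomorphism onto its range. The range is complete, hence closed. ∎

## 5. THE PLURISUBHARMONIC FUNCTION.

The function $u$ will be a sum with one term for each block. Fix $b$, write $\omega=\omega_{r_b}$, and define on $F$
$$Y_b=\max\Bigl\{\varepsilon_b,\ \sup_{k\in\Lambda_b}|y_k|^{1/k}\Bigr\},\qquad Z_b=\max\Bigl\{\frac1b,\ \sup_{k\in\Lambda_b}|z_k|^{1/k}\Bigr\},$$
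$$A_b=t_b(1-\omega)-(1-t_b)\eta_b,$$
$$w_b=\max\bigl\{|t_b|Y_b,\ |\omega|Z_b,\ |A_b|,\ \varepsilon_b|\eta_b|\bigr\},$$
$$v_b=\max\Bigl\{-\log\max\{|1-t_b|,\varepsilon_b\},\ \ (32w_b-2)\log\frac1{\varepsilon_b}\Bigr\}.$$
These functions depend only on $\omega_{r_b}$ and on the coordinates of block $b$.

**Proposition 5.1.** (a) *At any point of $F$ where $|1-t_b|\le\varepsilon_b$ we have $w_b\ge1/8$.*

(b) *The function $v_b\colon F\to\mathbb R$ is continuous and plurisubharmonic, and locally it depends on finitely many coordinates.*

(c) *At any point of $F$ where $w_b\le1/32$ and $|1-t_b|\le1/\varepsilon_b$ we have $v_b=-\log|1-t_b|$.*

*Proof.* (a) Suppose that $|1-t_b|\le\varepsilon_b$ and $w_b<1/8$. Then $|t_b|\ge7/8$ and
$$|t_b(1-\omega)|\le|A_b|+\varepsilon_b|\eta_b|<1/4,$$
so $|\omega|>1/2$. It follows that $Y_b,Z_b<1/4$. Now (4.2) gives $|t_b|\le2\sum_{k\ge1}4^{-k}=2/3$, a contradiction.

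(b) Let $x^0\in F$ and $m>\max(i_b,j_b)$. By (4.1),
$$\sum_{k\in\Lambda_b}\bigl(|y_k|\varepsilon_b^{-k}+|z_k|b^k\bigr)\le p_m.$$
At $x^0$ all but finitely many terms of this sum are less than $1/2$. The same terms are less than $1$ throughout the ball $p_m(x-x^0)<1/2$. On this ball the corresponding $k$ can be omitted from the definitions of $Y_b$ and $Z_b$. Thus $w_b$ is locally the maximum of finitely many continuous plurisubharmonic functions of finitely many coordinates, such as $|t_b||y_k|^{1/k}$.

It remains to see that $v_b$ is plurisubharmonic. By (a), the open sets $\{|1-t_b|>\varepsilon_b\}$ and $\{w_b>3/32\}$ cover $F$. On the first, $v_b$ is the maximum of two plurisubharmonic functions. On the second, $v_b=(32w_b-2)\log(1/\varepsilon_b)$.

(c) By (a), the first entry in the definition of $v_b$ equals $-\log|1-t_b|$. This is at least $\log\varepsilon_b$, while the second entry is at most $\log\varepsilon_b$. ∎

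**Proposition 5.2.** *For every $C\ge1$ there is a $b_0(C)$ with the following property. Let $b\ge b_0(C)$, and let a point of $F$ satisfy*
$$|\omega_{r_b}|\le C,\qquad |t_b|,|\eta_b|\le C2^{-b},\qquad |y_k|,|z_k|\le C(Q/2)^k\quad(k\in\Lambda_b), \tag{5.1}$$
*as it does if $p_1\le C$ there. Suppose also that*
$$\text{either}\quad|\omega_{r_b}|\le2^{-15}\qquad\text{or}\quad|z_k|\le Cb^{-k}\ \text{ for all }k\in\Lambda_b. \tag{5.2}$$
*Then $|t_b|\le1/2$ and $v_b=-\log|1-t_b|$ at this point.*

*Proof.* Let $2^b\ge2C$. Then $|t_b|\le1/2$. Also $C^{1/k}\le2$ for $k\in\Lambda_b$, so $Y_b,Z_b\le Q$. Therefore $|t_b|Y_b$, $|A_b|$, and $\varepsilon_b|\eta_b|$ are $O(2^{-b})$, with constants depending only on $C$.

In the first case of (5.2) we have $|\omega_{r_b}|Z_b\le2^{-15}Q=1/32$. In the second we have $|\omega_{r_b}|Z_b\le2C/b$. So $w_b\le1/32$ for large $b$, and Proposition 5.1(c) applies. ∎

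**Proposition 5.3.** *The series $u=\sum_bv_b$ converges locally uniformly on $F$ to a continuous plurisubharmonic function. Near each point, $u=u_0+\operatorname{Re}H$, where $H$ is holomorphic and $u_0$ is a continuous plurisubharmonic function of finitely many coordinates.*

*Proof.* Let $x^0\in F$ and $C_1>p_1(x^0)$. Choose $r_0$ so that $C_12^{-r}\le2^{-15}$ for $r>r_0$. Then choose $m>\iota(1),\dots,\iota(r_0)$ and $C>\max\{1,C_1,p_m(x^0)\}$.

On the neighborhood $B=\{p_1<C_1,\ p_m<C\}$ of $x^0$, condition (5.1) holds for every $b$. So does (5.2): the first alternative holds if $r_b>r_0$, and the second holds otherwise, since then $m>i_b$. By Proposition 5.2, on $B$ we have
$$u=\sum_{b<b_0(C)}v_b+\operatorname{Re}H,\qquad H=-\sum_{b\ge b_0(C)}\log(1-t_b),$$
with the principal branch of the logarithm. The last series converges uniformly on $B$, because $|t_b|\le\min\{1/2,C2^{-b}\}$. Proposition 5.1(b) gives the rest. ∎

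## 6. AN ESTIMATE FOR ENTIRE FUNCTIONS.

This section contains the main step. A bound for an entire function in terms of $e^{du}$ improves itself by a factor of almost $2^{-d}$.

**Proposition 6.1.** *Let $M\colon F\to[1,\infty)$ be locally bounded, $x\in F$, and $\delta>0$. There is a constant $C$ such that for every integer $d\ge0$ and every $h\in\mathcal O(F)$ with $|h|\le Me^{du}$ on $F$ we have*
$$|h(x)|\le C\,2^{-d}e^{d(u(x)+\delta)}.$$

*Proof.* We choose indices $i$, $r$, $j$, $b$, in this order. They will depend only on $M$, $x$, and $\delta$.

*Step 1: the choice of $i$.* Choose $i\in\mathbb N$ and $\delta_1>0$ such that, with
$$U_1=\{\xi\in F:\ p_i(\xi)<\delta_1\},$$
the function $M$ is bounded and $u\le u(x)+\delta/2$ on $x+2U_1$.

*Step 2: the choice of $r$ and $j$.* Let $e_r\in F$ be the vector with $\omega_r=1$ and all other coordinates $0$. Put $C'=p_{i+1}(x)+18$. Among the infinitely many $r$ with $\iota(r)=i$, choose one such that
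$$|\omega_r(x)|\le2^{-15}\qquad\text{and}\qquad r\ne r_b\ \text{ for all }b<b_0(C').$$
We claim that
$$v_b(x+se_r)=v_b(x)\qquad\text{for all }b\text{ and all }|s|\le18. \tag{6.1}$$
If $r_b\ne r$, then $v_b$ does not involve $\omega_r$. If $r_b=r$, then $i_b=i$ and $b\ge b_0(C')$. In this case $x+se_r$ satisfies (5.1) and the second alternative of (5.2) with the constant $C'$. So both sides of (6.1) equal $-\log|1-t_b(x)|$.

Thus $u$ is constant on the compact disc $\{x+se_r:|s|\le18\}$. We can therefore choose $j\ge i$ and $\delta_2>0$ such that, with
$$U_2=\{se_r+\xi:\ |s|\le9,\ \xi\in F,\ p_j(\xi)<\delta_2\},$$
the function $M$ is bounded and $u\le u(x)+\delta/2$ on $x+2U_2$. Both $U_1$ and $U_2$ are balanced.

*Step 3: the discs.* Let $b$ be one of the infinitely many odd numbers with $(r_b,j_b)=(r,j)$. Then $i_b=i$. Take the objects of Proposition 3.1 for this $b$, and put $\alpha=1-\omega_r(x)$, so that $|\alpha|\le1+2^{-15}$.

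For $\zeta\in\mathbb C$ let $\varphi(\zeta)$ be the family with coordinates
$$\omega_r=4\alpha\zeta(1-\zeta),\qquad t_b=\theta(\zeta),\qquad \eta_b=\alpha\kappa(\zeta),\qquad z_k=\sigma_k(\zeta)\quad(k\in\Lambda_b),$$
and all others $0$. It need not belong to $X$.

For $n\in\Lambda_b$ we obtain $\varphi_n(\zeta)$ from $\varphi(\zeta)$ by setting
$$z_k=0\quad(k>n),\qquad y_n=\theta(\zeta)-\sum_{k\in\Lambda_b,\ k\le n}\sigma_k(\zeta).$$
Then $\varphi_n$ is an entire map into a finite dimensional subspace of $F$, and $\varphi_n(0)=0$.

By (4.1) and Proposition 3.1(iii), (iv),
$$a_i(z_k)|\sigma_k|\le2^{-k}\ \text{ on }\mathbb T,\qquad a_j(z_k)|\sigma_k|\le2^{-k}\ \text{ on }I_2.$$
On $\mathbb T$ the coordinate $y_n$ contributes at most $256^{-n}(T_b+2\cdot128^n)$ to $p_j(\varphi_n)$, and hence to $p_i(\varphi_n)$. So, as $n\to\infty$ with $b$ fixed,
$$p_i(\varphi_n-\varphi)\to0\ \text{ uniformly on }\mathbb T,\qquad p_j(\varphi_n-\varphi)\to0\ \text{ uniformly on }I_2. \tag{6.2}$$

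Using also Proposition 3.1(i), (ii), we find
$$p_i(\varphi)\le\frac{5\cdot4^r}b+5\cdot2^{-b}\ \text{ on }I_1,\qquad p_j\bigl(\varphi-4\alpha\zeta(1-\zeta)e_r\bigr)\le5\cdot2^{-b}\ \text{ on }I_2.$$
Moreover, $|4\alpha\zeta(1-\zeta)|\le9$ on $\mathbb T$. If $b$ is large, the two bounds are less than $\delta_1$ and $\delta_2$, respectively. Then (6.2) gives
$$\varphi_n(I_1)\subset U_1,\qquad \varphi_n(I_2)\subset U_2\qquad\text{for all large }n\in\Lambda_b. \tag{6.3}$$

On $I_3$, Proposition 3.1(v) and (4.1) give $a_m(z_k)|\sigma_k|\le C_b2^{-k}$ for every $m$, and $\varphi$ satisfies the relations (4.2). Hence $\varphi$ maps $I_3$ continuously into $F$, and $\varphi(I_3)$ is a compact subset of $F$.

*Step 4: the values of $u$ on $x+\varphi(I_3)$.* The series defining $p_{j+1}(x)$ converges. So for large $b$ the part of it belonging to block $b$ is at most $1$. Since $j+1>j_b\ge i_b$, (4.1) then gives
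$$|t_b(x)|,|\eta_b(x)|\le\varepsilon_b,\qquad |y_k(x)|\le\varepsilon_b^k,\qquad |z_k(x)|\le1\quad(k\in\Lambda_b).$$

Let $\zeta\in I_3$ and $x'=x+\varphi(\zeta)$. At $x'$ we have
$$Y_b=\varepsilon_b,\qquad Z_b\le129,\qquad |t_b|,|\eta_b|\le3T_b,\qquad |\omega_r|\le2^{-15}+5/b.$$
Furthermore, $1-\omega_r(x')=\alpha(1-2\zeta)^2$. By the first identity in (3.2), the terms $\theta\,(1-\omega_r(x'))$ and $(1-\theta)\alpha\kappa$ in $A_b(x')$ cancel. What remains is
$$A_b(x')=t_b(x)\bigl(1-\omega_r(x')+\eta_b(x')\bigr)-\bigl(1-\theta(\zeta)\bigr)\eta_b(x).$$
Thus $|A_b(x')|\le17T_b\varepsilon_b=17\cdot8^{-b}$, and altogether
$$w_b(x')\le\max\bigl\{17\cdot8^{-b},\ 129\,(2^{-15}+5/b)\bigr\}.$$
This is at most $1/32$ for large $b$. Also $|1-t_b(x')|\le4T_b\le1/\varepsilon_b$. By Proposition 5.1(c), $v_b(x')=-\log|1-t_b(x')|$.

By (3.3) we have $\varepsilon_b\le8^{-b}|1-\theta(\zeta)|$, so $|1-t_b(x')|\ge(1-8^{-b})|1-\theta(\zeta)|$. Therefore
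$$v_b(x')\le-\log|1-\theta(\zeta)|+2\cdot8^{-b}.$$
By Step 2, $v_b(x)=-\log|1-t_b(x)|\ge-8^{-b}$. For $b'\ne b$ the function $v_{b'}$ does not involve block $b$, so $v_{b'}(x')=v_{b'}(x)$ by (6.1). Summing over all blocks, we get
$$u(x+\varphi(\zeta))+\log|1-\theta(\zeta)|\le u(x)+3\cdot8^{-b}\qquad(\zeta\in I_3). \tag{6.4}$$

Now fix $b$ so large that (6.3) and (6.4) hold and $3\cdot8^{-b}\le\delta$. Let $C_0<\infty$ be the supremum of $M$ on
$$(x+2U_1)\cup(x+2U_2)\cup\bigl(x+\varphi(I_3)\bigr).$$

*Step 5: the maximum principle.* Let $d$ and $h$ be as in the statement, and put $R=C_0e^{d(u(x)+\delta)}$. The inequality
$$|1-\theta(\zeta)|^d\,|h(x+\xi)|\le R \tag{6.5}$$
holds in each of the following cases.

- If $\zeta\in I_1\cup I_2$ and $\xi\in U_1\cup U_2$, it follows from Steps 1 and 2, because $|1-\theta(\zeta)|\le1+8^{-b}\le e^{\delta/2}$.
- If $\zeta\in I_3$ and $\xi=\varphi(\zeta)$, it follows from (6.4).

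The function $h$ is bounded on $x+2U_1$ and on $x+2U_2$. By (T1), its Taylor series at $x$ converges uniformly on $U_1\cup U_2\cup\varphi(I_3)$. So some partial sum $S$ satisfies $|1-\theta(\zeta)|^d|S(\xi)|\le2R$ in both of the above cases.

By (T2), applied to $U_1$, the polynomial $S$ is Lipschitz with respect to $p_i$ on $p_i$-bounded sets. Hence (6.2) implies that $S\circ\varphi_n\to S\circ\varphi$ uniformly on $I_3$. Combining this with (6.3), we find $n\in\Lambda_b$ with
$$|1-\theta|^d\,|S\circ\varphi_n|\le3R\qquad\text{on all of }\mathbb T.$$

By the second identity in (3.2), the entire function
$$\zeta\mapsto(2-\zeta)^de^{dg(\zeta)}S(\varphi_n(\zeta))$$
is bounded by $3R$ on $\mathbb T$. Its value at $0$ is $2^dS(0)=2^dh(x)$. Thus $2^d|h(x)|\le3R$, which is the assertion with $C=3C_0$. ∎

## 7. THE PROOFS OF THEOREMS 1.2, 1.3, AND 1.4.

Let $F$ be the space (4.2), $u$ the function of Proposition 5.3, and $E=F\times\mathbb C$. The function
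$$\rho(x,\lambda)=|\lambda|e^{u(x)}$$
is continuous and plurisubharmonic on $E$. So $\Omega=\{\rho<1\}$ is open and pseudoconvex. It is connected, since each of its points is joined to $F\times\{0\}$ by a segment in $\Omega$. As $u$ is finite, $\Omega\ne E$.

*Proof of Theorem 1.2.* Part (a) follows from Proposition 4.1, because $F$ is closed in $X$.

For (b), let $f\colon\Omega\to W$ be holomorphic, where $W$ is a Banach space. Expand it in a Hartogs series
$$f(x,\lambda)=\sum_{d\ge0}f_d(x)\lambda^d. \tag{7.1}$$
By Cauchy's formula the maps $f_d\colon F\to W$ are entire. For $\delta>0$ the function
$$M(x)=1+\max\bigl\{\|f(x,\lambda)\|:\ |\lambda|=e^{-u(x)-\delta}\bigr\}$$
is continuous on $F$, and the Cauchy estimates give $\|f_d\|\le Me^{d(u+\delta)}$.

Fix $x\in F$. Apply Proposition 6.1 to $h=e^{-d\delta}\,\ell\circ f_d$, where $\ell$ runs through the unit ball of $W^*$. The constant is independent of $d$ and $\ell$, so
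$$\|f_d(x)\|\le C\,2^{-d}e^{d(u(x)+2\delta)}.$$
As $x$ and $\delta$ are arbitrary,
$$\limsup_{d\to\infty}\|f_d\|^{1/d}\le\tfrac12e^{u}\qquad\text{on }F.$$

The functions $\|f_d\|^{1/d}$ are continuous, plurisubharmonic, and locally uniformly bounded. By Proposition 2.1, the series (7.1) converges locally uniformly on $\{\rho<2\}$, and so extends $f$ holomorphically to this set.

The map $(x,\lambda)\mapsto f(x,2\lambda)$ is now holomorphic on $\Omega$, and the same argument applies to it. By induction, (7.1) converges locally uniformly on $\{\rho<2^n\}$ for every $n$. These sets exhaust $E$. ∎

*Proof of Theorem 1.3.* (a) This is the usual argument with the approximation property; cf. [N]. Let $K\subset\Omega$ be compact. Its polynomial hull $\widehat K$ is a closed subset of the closed absolutely convex hull $L$ of $K$. As $L$ is compact, so is $\widehat K$.

Given $\delta>0$, the approximation property provides a continuous finite rank operator $\Pi$ on $E$ with $|\rho\circ\Pi-\rho|<\delta$ on $L$. If $q\in\widehat K$, then $\Pi q$ lies in the polynomial hull of $\Pi K$ in the finite dimensional space $\Pi E$. Hence
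$$\rho(q)\le\rho(\Pi q)+\delta\le\max_{\Pi K}\rho+\delta\le\max_K\rho+2\delta.$$
Letting $\delta\to0$ gives $\rho(q)\le\max_K\rho<1$, so $q\in\Omega$.

(b) Given a point $(x^0,\lambda^0)\in E$, take a convex open neighborhood $B$ of $x^0$ on which $u=u_0+\operatorname{Re}H$, as in Proposition 5.3. There is a continuous linear surjection $\ell\colon F\to\mathbb C^n$ such that $u_0=u_1\circ\ell$ on $B$. Using affine sections of $\ell$, we see that $u_1$ is continuous and plurisubharmonic on the convex open set $\ell(B)$. Thus
$$D=\{(z,\mu)\in\ell(B)\times\mathbb C:\ |\mu|<e^{-u_1(z)}\}$$
is a domain of holomorphy in $\mathbb C^{n+1}$.

Put $N=B\times\mathbb C$ and $\pi(x,\lambda)=(\ell(x),\lambda e^{H(x)})$. Then $\pi$ is holomorphic on $N$, and the connected set $\Omega\cap N$ equals $\pi^{-1}(D)$. Let a sequence $q_k\in\Omega\cap N$ tend to a boundary point $q$ of $\Omega\cap N$.

If $q\in N$, then $\pi(q_k)$ tends to a boundary point of $D$. So for some $f\in\mathcal O(D)$ the function $f\circ\pi$ is unbounded on $(q_k)$. If $q\notin N$, the Hahn–Banach theorem gives a continuous linear functional $\ell'$ on $E$ with $\operatorname{Re}\ell'<\operatorname{Re}\ell'(q)$ on $N$. Then $1/(\ell'-\ell'(q))$ is holomorphic on $N$ and unbounded on $(q_k)$. By the criterion in §2, $\Omega\cap N$ is a domain of holomorphy. ∎

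*Proof of Theorem 1.4.* The function $\psi=1/(1-\rho)$ is continuous and plurisubharmonic on $\Omega$. It is unbounded on the disc $\{(0,\lambda):|\lambda|<e^{-u(0)}\}$. By Theorem 1.2(b), every holomorphic map from $\Omega$ to a Banach space extends to $E$, and is therefore bounded on this disc. ∎

## References

[CM] Colombeau, J.-F., Mujica, J., *The Levi problem in nuclear Silva spaces*, Ark. Mat., **18** (1980), 117–123.

[D] Dineen, S., *Complex Analysis on Infinite Dimensional Spaces*, Springer, London, 1999.

[DNS] Dineen, S., Noverraz, Ph., Schottenloher, M., *Le problème de Levi dans certains espaces vectoriels topologiques localement convexes*, Bull. Soc. Math. France, **104** (1976), 87–97.

[Du] Dubinsky, E., *Nuclear Fréchet spaces without the bounded approximation property*, Studia Math., **71** (1981), 85–105.

[GK] Gruman, L., Kiselman, C. O., *Le problème de Levi dans les espaces de Banach à base*, C. R. Acad. Sci. Paris Sér. A, **274** (1972), 1296–1299.

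[H] Hörmander, L., *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, Amsterdam, 1990.

[J] Josefson, B., *A counterexample in the Levi problem*, Proceedings on Infinite Dimensional Holomorphy, Lecture Notes in Math., **364**, Springer, 1974, 168–177.

[L] Lempert, L., *Plurisubharmonic domination*, J. Amer. Math. Soc., **17** (2004), 361–372.

[M] Mujica, J., *Holomorphic approximation in infinite-dimensional Riemann domains*, Studia Math., **82** (1985), 107–134.

[N] Noverraz, Ph., *Sur la pseudo-convexité et la convexité polynomiale en dimension infinie*, Ann. Inst. Fourier (Grenoble), **23** (1973), no. 1, 113–134.

[Sch] Schaefer, H. H., *Topological Vector Spaces*, Springer, New York, 1971.

[S] Schottenloher, M., *The Levi problem for domains spread over locally convex spaces with a finite dimensional Schauder decomposition*, Ann. Inst. Fourier (Grenoble), **26** (1976), no. 4, 207–237.

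[V] Vogt, D., *An example of a nuclear Fréchet space without the bounded approximation property*, Math. Z., **182** (1983), 265–267.
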